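\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Large perturbations of Couette flow]{Long-time behaviour of large perturbations of Couette flow for the two-dimensional MHD and Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth localized perturbation of the Couette flow decays under the two-dimensional MHD--Boussinesq equations on the whole plane. The size of the perturbation and the three positive diffusion coefficients are arbitrary. Up to an error $O(t^{-5/2})$, the total vorticity equals
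\[
-1+\frac{M(\omega_0)}{\nu t^2}\,G\Bigl(\frac{x}{\sqrt{\nu t^3}},\frac{y}{\sqrt{\nu t}}\Bigr),
\]
where $M(\omega_0)$ is the circulation of the perturbation and $G$ is Kolmogorov's Gaussian. The magnetic potential and the temperature approach the same profile. For the MHD equations and for the Boussinesq equations taken separately, earlier results required small data. The main step is a uniform bound for the vorticity. It combines an entropy estimate for the adjoint equation with the fact that a dominant strain depletes the magnetic tension.
\end{abstract}

\maketitle

\section{Introduction}

We consider an incompressible fluid which fills the plane and conducts both electricity and heat. Its motion is governed by the MHD--Boussinesq system
\begin{equation*}
(MB)\quad\left\{
\begin{aligned}
&\p_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=b\cdot\nabla b+\theta e_2,\qquad (t,x,y)\in\R^+\times\R^2,\\
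&\p_tb-\mu\Delta b+v\cdot\nabla b=b\cdot\nabla v,\\
&\p_t\theta-\kappa\Delta\theta+v\cdot\nabla\theta=0,\\
&\dive v=\dive b=0.
\end{aligned}\right.
\end{equation*}
The unknowns are the velocity $v$, the magnetic field $b$, the temperature $\theta$ and the total pressure $p$. The coefficients $\nu,\mu,\kappa$ are positive, and $e_2=(0,1)$. The choice $\theta=0$ gives the MHD equations, and $b=0$ gives the Boussinesq equations.

The Couette flow $v=(y,0)$, $b=0$, $\theta=0$ is a steady state, and we ask whether it attracts all its localized perturbations. Write
\[
v=(y,0)+u,\qquad \omega=\curl u,\qquad b=\nabla^\perp A,\qquad j=\curl b=\Delta A,
\]
where $\nabla^\perp=(-\p_y,\p_x)$ and $\curl u=\p_xu^2-\p_yu^1$. Then $(MB)$ becomes
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\p_t\omega-\nu\Delta\omega+y\p_x\omega+u\cdot\nabla\omega=b\cdot\nabla j+\p_x\theta,\\
&\p_tA-\mu\Delta A+y\p_xA+u\cdot\nabla A=0,\\
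&\p_t\theta-\kappa\Delta\theta+y\p_x\theta+u\cdot\nabla\theta=0,\\
&u=\nabla^\perp\Delta^{-1}\omega,\qquad(\omega,A,\theta)|_{t=0}=(\omega_0,A_0,\theta_0).
\end{aligned}\right.
\end{equation}
The source in the first equation is $\curl F$, where
\begin{equation}\label{eq:F}
F=b\cdot\nabla b+\theta e_2 .
\end{equation}
Hence the mass $M(f)=\int_{\R^2}f\,dxdy$ is conserved for $f=\omega,A,\theta$.

For the Navier--Stokes equations, that is for $A=\theta=0$, large solutions are well understood. Without shear, Gallay and Wayne \cite{GW} proved that every solution with integrable vorticity converges to an Oseen vortex. With the Couette flow, Liu, Zhang and Zhao \cite{LZZ} proved that a perturbation of any size in a weighted $L^2$ space approaches a multiple of the fundamental solution of the linearized equation. They use that the nonlinearity is of lower order in the anisotropic scaling $x\sim t^{3/2}$, $y\sim t^{1/2}$. This is the earlier work closest to ours. Both papers rely on the vorticity equation having no source, so that $\|\omega(t)\|_{L^1}$ is non-increasing and $\|\omega(t)\|_{L^\infty}\lesssim t^{-1}$ from the start.

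For the coupled systems, all the nonlinear results near Couette flow that we know of concern small perturbations. For the Boussinesq equations we refer to Deng, Wu and Zhang \cite{DWZ} on $\mathbb T\times\R$, and to \cite{WW,CWY} on $\R^2$. For instance, \cite{WW} assumes that $\omega_0$ and $\theta_0$ have sizes $\nu^{3/4}$ and $\nu^{5/4}$ in $H^1\cap L^1$. A stratified background on $\R^2$ is treated in \cite{Arbon}. For the MHD equations with a uniform background field, stability thresholds were obtained in \cite{Dolce,Knobel,WZ,WYZ} on $\mathbb T\times\R$, and by Qi, Wang and Wang \cite{QWW} on $\R^2$. Bian, Dai and Mao \cite{BDM} included the temperature. Without a background field, Liang, Wu and Zhai \cite{LWZ} proved stability in a finite channel, for $\mu=\nu$ and data of size $\nu^{1/2}$ in a weighted norm.

For large data there is an obstacle at the level of a priori bounds. The shear feeds the energy of the perturbation at the rate $\int(b^1b^2-u^1u^2)$, so the energy inequality allows exponential growth. The Lorentz force destroys the maximum principle for $\omega$. Zeldovich's anti-dynamo argument \cite{Zel} shows that $A$ decays in any incompressible flow. But $b\cdot\nabla j$ contains third derivatives of $A$, and a fast flow creates large derivatives. The velocity and the small scales of the field could therefore keep amplifying each other. When a uniform field is added, the simulations in \cite{MGCH} do show self-sustained two-dimensional turbulence.

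We prove that no localized perturbation can sustain itself. The data belong to the Schwartz class $\cS$, and their size is measured by a number $R$ such that
\begin{equation}\label{eq:R}
\|\omega_0\|_{L^1\cap L^2}+\|A_0\|_{L^1\cap H^2}+\|\theta_0\|_{L^1\cap L^2}\le R .
\end{equation}
Such data generate a unique global smooth solution with values in $\cS$; see Subsection~\ref{ss:energy}. Our first theorem replaces the missing maximum principle.

\begin{thm}[Uniform estimates]\label{thm1}
Let $\nu,\mu,\kappa,R>0$. There exist $T_0\ge4$ and $C>0$, depending only on these four numbers, such that for all $\omega_0,A_0,\theta_0\in\cS$ satisfying \eqref{eq:R}, the solution of \eqref{eq:sys} obeys
\begin{equation}\label{eq:thm1}
\|\omega(t)\|_{L^\infty}\le C,\qquad\|\nabla v(t)\|_{L^\infty}\le C\ln t,\qquad t\ge T_0 .
\end{equation}
\end{thm}

The second theorem is the main result. Let $S_d(t)$ be the semi-group of
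\begin{equation}\label{eq:lin}
\p_tf-d\Delta f+y\p_xf=0,
\end{equation}
and let $G(X,Y)=\frac{\sqrt3}{2\pi}\exp(-3X^2+3XY-Y^2)$.

\begin{thm}[Long-time behaviour]\label{thm2}
Let $\nu,\mu,\kappa,R>0$. There exist $T_1$ and $C$, depending only on these four numbers, such that for all $\omega_0,A_0,\theta_0\in\cS$ satisfying \eqref{eq:R}, all $t\ge T_1$ and all $1\le p\le\infty$,
\begin{equation}\label{eq:thm2a}
\|(\omega,A,\theta)(t)\|_{L^p}+t^{\frac12}\|b(t)\|_{L^p}\le Ct^{-2+\frac2p},\qquad\|u(t)\|_{L^\infty}\le Ct^{-\frac32},
\end{equation}
and
\begin{equation}\label{eq:thm2b}
\bigl\|(\omega,A,\theta)(t)-\bigl(S_\nu(t)\omega_0,S_\mu(t)A_0,S_\kappa(t)\theta_0\bigr)\bigr\|_{L^p}\le Ct^{-\frac52+\frac2p}.
\end{equation}
In particular, for $(f,d)=(\omega,\nu)$, $(A,\mu)$ and $(\theta,\kappa)$,
\begin{equation}\label{eq:thm2c}
\Bigl\|f(t)-\frac{M(f_0)}{d\,t^2}\,G\Bigl(\frac{x}{\sqrt{d\,t^3}},\frac{y}{\sqrt{d\,t}}\Bigr)\Bigr\|_{L^p}=O\bigl(t^{-\frac52+\frac2p}\bigr).
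\end{equation}
\end{thm}

\begin{rmk}
By \eqref{eq:thm2c}, the rate for $f=\omega,A,\theta$ in \eqref{eq:thm2a} is attained whenever $M(f_0)\ne0$. If $M(A_0)\ne0$, the rate for $b$ is attained too, since
\[
t^{\frac12}\|b(t)\|_{L^p}\ge\|A(t,x,y+\sqrt t)-A(t,x,y)\|_{L^p}.
\]
The magnetic energy is then of exact order $t^{-3}$.
\end{rmk}

\begin{rmk}
The shear is what makes the buoyancy negligible. Without it, a temperature of nonzero mass has size $t^{-1}$ at the scale $t^{1/2}$. It formally produces a velocity of order one, so that transport exceeds diffusion by the factor $t^{1/2}$. See \cite{BS} for the related growth of energy in three dimensions. After rescaling, Theorem~\ref{thm2} applies to every shear $(\gamma y,0)$ with $\gamma\neq0$, however weak.
\end{rmk}

\begin{rmk}
The theorems do not cover a uniform background field or a background stratification. Our constants are not explicit, because Proposition~\ref{prop:tension} below is proved by compactness.
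\end{rmk}

Let us describe the proof, beginning with Theorem~\ref{thm1}. The energy estimate provides a time close to any given large $T$ at which $\|\omega\|_{L^\infty}\le\Lambda=e^{CT}$. By then $\|A\|_{L^\infty}\lesssim T^{-1}$, by Nash's estimate \cite{Nash}. We want to show that $\|\omega\|_{L^\infty}$ never reaches $2\Lambda$ afterwards. To this end we test the vorticity equation against a solution of the adjoint equation, in the manner of Evans \cite{Evans}, and control the gradient of that solution by its entropy. The vorticity created by the Lorentz force during $[T,2T]$ turns out to be at most
\begin{equation}\label{eq:heur}
C\|A\|_{L^\infty}^2\,\Lambda(\ln\Lambda)^2 .
\end{equation}
One logarithm comes from the Biot--Savart law and the other from the entropy. The two cancel the decay of $A$ exactly. Thus \eqref{eq:heur} is of order $\Lambda$, with a constant which is large when the data are large.

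The missing smallness comes from the structure of the Lorentz force. The logarithm in the Biot--Savart law is lost only when the strain is much larger than the vorticity. The flow is then nearly linear at the diffusive scale, and a linear flow straightens the field lines.

\begin{prop}\label{prop:tension}
For every $\delta>0$ there is $N=N(\delta,\mu)\ge1$ with the following property. Let $W>0$ and $Q=[t-N/W,t]\times\R^2$. Let $v$ be a smooth divergence-free field with
\[
|\nabla v|\le W,\qquad|\curl v|\le W/N\qquad\text{on }Q .
\]
If $A$ is a bounded smooth solution of $\p_tA-\mu\Delta A+v\cdot\nabla A=0$ on $Q$, then $b=\nabla^\perp A$ satisfies
\[
\|(b\cdot\nabla b)(t)\|_{L^\infty}\le\delta\,W^{\frac32}\|A\|_{L^\infty(Q)}^2 .
\]
\end{prop}

Theorem~\ref{thm1} leads to the bound $\|u(t)\|_{L^\infty}\lesssim t^{1/2}$. To improve it, we prove a Nash estimate which retains part of the decay due to the shear when the drift is perturbed by a bounded field. Each use of this estimate lowers the exponent by $\frac1{10}$. Once the exponent is below $-\frac12$, the nonlinear terms can be treated by Duhamel's formula.

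Section~\ref{s:lin} contains the linear estimates, including this Nash estimate.

In Section~\ref{s:tension} we prove Proposition~\ref{prop:tension}.

In Section~\ref{s:bound} we prove Theorem~\ref{thm1}.

Section~\ref{s:vel} gives the decay of the velocity, and Section~\ref{s:main} completes the proof of Theorem~\ref{thm2}. Two routine energy inequalities are checked in Appendix~\ref{app}.

\medskip
\noindent\textbf{Notations.}
We write $z=(x,y)$, $\langle t\rangle=1+t$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$. The norm of an operator from $L^q$ to $L^p$ is $\|\cdot\|_{q\to p}$, the H\"older semi-norm of exponent $\gamma$ is $[\,\cdot\,]_\gamma$, and $(k,\eta)$ is the Fourier variable. The positive constants $c,C$, and those hidden in $\lesssim$, may vary from line to line. They depend only on the diffusion coefficients, on $R$, and on any parameter shown as a subscript.

\section{Estimates for the linear transport-diffusion equations}\label{s:lin}

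\subsection{The semi-group of the Couette flow}

The fundamental solution of \eqref{eq:lin} goes back to Kolmogorov \cite{Kol}. One has
\begin{equation}\label{eq:S}
S_d(t)f(x,y)=\int_{\R^2}G_d(t,x-x'-ty',y-y')f(x',y')\,dx'dy',
\end{equation}
where
\begin{equation}\label{eq:G}
G_d(t,x,y)=\frac1{4\pi d\,t\sqrt{1+t^2/12}}\exp\Bigl(-\frac{(x-ty/2)^2}{4d\,t(1+t^2/12)}-\frac{y^2}{4d\,t}\Bigr).
\end{equation}
Its Fourier transform satisfies
\begin{equation}\label{eq:Ghat}
\widehat G_d(t,k,\eta)=\exp\Bigl(-d\int_0^t\bigl(k^2+(\eta+ks)^2\bigr)ds\Bigr)\le e^{-d\,k^2t^3/12}.
\end{equation}

\begin{lem}\label{lem:S}
The operator $S_d(t)$ commutes with $\p_x$. For $1\le q\le p\le\infty$ and $t>0$,
\begin{equation}\label{eq:Sest}
\begin{aligned}
&\|S_d(t)\|_{q\to p}+t^{\frac12}\bigl(\|\nabla S_d(t)\|_{q\to p}+\|S_d(t)\nabla\|_{q\to p}\bigr)\\
&\qquad+t^{\frac12}\langle t\rangle\|\p_xS_d(t)\|_{q\to p}\lesssim\bigl(t\langle t\rangle\bigr)^{\frac1p-\frac1q}.
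\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:Su}
\|\nabla^\perp\Delta^{-1}S_d(t)f\|_\infty\lesssim t^{-\frac32}\|f\|_1 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:G}, for $1\le r\le\infty$,
\[
\|G_d(t)\|_r+t^{\frac12}\|\p_yG_d(t)\|_r+t^{\frac12}\langle t\rangle\|\p_xG_d(t)\|_r\lesssim(t\langle t\rangle)^{\frac1r-1}.
\]
Formula \eqref{eq:S} is an area-preserving change of variables followed by a convolution. A derivative in $y'$ acts on $G_d$ as $-t\p_x-\p_y$. So \eqref{eq:Sest} follows from Young's inequality.

For \eqref{eq:Su} it suffices to bound $\nabla\Delta^{-1}G_d(t)$. Since $\int_\R|y|(x^2+y^2)^{-1}dx=\pi$, the Biot--Savart law gives
\[
\|\p_y\Delta^{-1}G_d(t)\|_\infty\le\frac12\int_\R\sup_xG_d(t,x,y)\,dy\lesssim t^{-\frac32}.
\]
The same integral in Fourier variables, together with \eqref{eq:Ghat}, gives
\[
\|\p_x\Delta^{-1}G_d(t)\|_\infty\lesssim\int_\R\sup_\eta\widehat G_d(t,k,\eta)\,dk\lesssim t^{-\frac32}.\qedhere
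\]
\end{proof}

\subsection{The time decay with a perturbed drift}

In this subsection, $u$ is any smooth divergence-free field which is bounded, with all its derivatives, on bounded time intervals. Let $v=(y,0)+u$, and let $P_d(t,s)$ be the solution operator of
\begin{equation}\label{eq:P}
\p_tf-d\Delta f+v\cdot\nabla f=0 .
\end{equation}
Both $P_d(t,s)$ and its adjoint preserve $\cS$, positivity and mass, and they are contractions of every $L^p$. Nash's argument \cite{Nash}, see also \cite{CL}, is unaffected by a divergence-free drift. It gives
\begin{equation}\label{eq:Nash}
\|P_d(t,s)\|_{1\to p}\lesssim(t-s)^{\frac1p-1},\qquad1\le p\le\infty .
\end{equation}
For $1<p\le2$, the $L^p$ energy identity and H\"older's inequality yield
\[
\frac{d}{dt}\|f\|_p^2=-2d(p-1)\|f\|_p^{2-p}\int|f|^{p-2}|\nabla f|^2\le-2d(p-1)\|\nabla f\|_p^2 .
\]
Hence
\begin{equation}\label{eq:gradp}
\int_s^\infty\|\nabla f(t)\|_p^2\,dt\le C_p\|f(s)\|_p^2,\qquad1<p\le2 .
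\end{equation}
The constants in \eqref{eq:Nash} and \eqref{eq:gradp} are independent of $u$.

The next lemma uses the shear. Its proof is an anisotropic form of Schonbek's Fourier splitting \cite{Sch}. A related Nash inequality for the kinetic Fokker--Planck equation appears in \cite{HLW}.

\begin{lem}\label{lem:enh}
If $|u|\le K$ on $[s,s+\tau]\times\R^2$, then
\[
\|P_d(s+\tau,s)\|_{1\to2}^2+\|P_d(s+\tau,s)\|_{1\to\infty}\le C_d\bigl(\tau^{-2}+K^{\frac32}\tau^{-\frac54}\bigr).
\]
\end{lem}

\begin{proof}
We may take $s=0$. Let $f(t)=P_d(t,0)f_0$ with $f_0\in\cS$ and $\|f_0\|_1=1$. Fix $0<\sigma\le\tau/2$ and put $I=[\sigma,2\sigma]$. By \eqref{eq:gradp}, $\|\nabla f\|_{L^2(I;L^2)}\lesssim\|f(\sigma)\|_2$. On $I$ we have
\[
f(t)=S_d(t-\sigma)f(\sigma)-\int_\sigma^tS_d(t-t')(u\cdot\nabla f)(t')\,dt' .
\]
Let $\Pi$ be the projection onto the frequencies $|k|\ge k_0$. By \eqref{eq:Ghat}, $\|\Pi S_d(t)\|_{2\to2}\le e^{-d\,k_0^2t^3/12}$. Young's inequality in time therefore gives
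\[
\|\Pi f\|_{L^2(I;L^2)}\lesssim\bigl(k_0^{-\frac13}+Kk_0^{-\frac23}\bigr)\|f(\sigma)\|_2 .
\]
For $|\eta|\ge\eta_0$ we use the bound on $\nabla f$. On the remaining rectangle we use $|\hat f|\le1$. Since $\|f(t)\|_2$ is non-increasing,
\[
\sigma\|f(2\sigma)\|_2^2\le\|f\|_{L^2(I;L^2)}^2\lesssim\bigl(k_0^{-\frac23}+K^2k_0^{-\frac43}+\eta_0^{-2}\bigr)\|f(\sigma)\|_2^2+\sigma k_0\eta_0 .
\]
Choose $k_0=L(\sigma^{-3/2}+K^{3/2}\sigma^{-3/4})$ and $\eta_0=L\sigma^{-1/2}$, with $L$ large in terms of $d$. Writing $q(\sigma)=\sigma^{-2}+K^{3/2}\sigma^{-5/4}$, we obtain
\[
\|f(2\sigma)\|_2^2\le\tfrac18\|f(\sigma)\|_2^2+Cq(\sigma).
\]
We have $q(\sigma/2)\le4q(\sigma)$ and $\|f(\sigma)\|_2\le\|f_0\|_2$. Iterating over $\sigma=2^{-n}\tau$, $n\ge1$, we find $\|f(\tau)\|_2^2\lesssim q(\tau)$.

After reversing time and changing $x$ into $-x$, the adjoint equation is again of the form \eqref{eq:P}, with the same $K$. So the same bound holds for the norm from $L^2$ to $L^\infty$. Composing the two bounds on the two halves of $[0,\tau]$ gives the estimate from $L^1$ to $L^\infty$.
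\end{proof}

\section{The magnetic tension in a Lipschitz flow}\label{s:tension}

In this section $v$ is a general smooth divergence-free field with bounded gradient.

\subsection{The regularity at the diffusive scale}

We use two classical interior estimates for $\p_tf-d\Delta f+V\cdot\nabla f=g$ in a parabolic cylinder, where $V$ is bounded and measurable; see \cite[Chapters II--IV]{LSU}.
\begin{itemize}
\item For $4<q<\infty$, the norm of $f$ in $W^{2,1}_q$ of a smaller cylinder with the same final time is at most $C(\|f\|_{L^\infty}+\|g\|_{L^q})$. This norm controls the H\"older norms of $f$ and $\nabla f$ in space and time.
\item If $g=\curl F$, then a H\"older norm of $f$ in the smaller cylinder is at most $C(\|f\|_{L^\infty}+\|F\|_{L^\infty})$.
\end{itemize}
The constants and exponents depend only on $d$, $q$, $\|V\|_{L^\infty}$ and the cylinders.

\begin{lem}\label{lem:loc}
Let $|\nabla v|\le W$ on $Q=[t-1/W,t]\times\R^2$, and let $f$ be a bounded smooth solution of $\p_tf-d\Delta f+v\cdot\nabla f=\curl F$ on $Q$. There is $\gamma=\gamma(d)\in(0,1)$ such that
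\begin{equation}\label{eq:holder}
[f(t)]_\gamma\le C_dW^{\frac\gamma2}\bigl(\|f\|_{L^\infty(Q)}+W^{-\frac12}\|F\|_{L^\infty(Q)}\bigr).
\end{equation}
If $F=0$, then also
\begin{equation}\label{eq:C2}
W^{-\frac12}\|\nabla f(t)\|_\infty+W^{-1}\|\nabla^2f(t)\|_\infty\le C_d\|f\|_{L^\infty(Q)} .
\end{equation}
\end{lem}

\begin{proof}
Given $z_0$, let $Z'(s)=v(s,Z(s))$ with $Z(t)=z_0$. With $s=t+\tau/W$ and $z=Z(s)+W^{-1/2}\zeta$, define
\begin{equation}\label{eq:resc}
\tilde f(\tau,\zeta)=f(s,z),\qquad\tilde v(\tau,\zeta)=W^{-\frac12}\bigl(v(s,z)-v(s,Z(s))\bigr),
\end{equation}
and $\tilde F(\tau,\zeta)=W^{-1/2}F(s,z)$. These functions satisfy the same equation for $-1\le\tau\le0$, and $|\nabla\tilde v|\le1$, $|\tilde v|\le|\zeta|$. The second interior estimate, applied for every $z_0$, gives \eqref{eq:holder}.

If $F=0$, the first interior estimate bounds $\nabla\tilde f$ locally. We then apply it to $\p_i\tilde f$, which solves the same equation with the locally bounded source $-\p_i\tilde v\cdot\nabla\tilde f$. This bounds a local H\"older norm of $\nabla^2\tilde f$, and \eqref{eq:C2} follows.
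\end{proof}

\subsection{The depletion of the tension}

A blow-up argument reduces Proposition~\ref{prop:tension} to a Liouville property of linear flows. In such flows the equation can be solved in Lagrangian coordinates, as is classical in dynamo theory \cite{ZRMS}.

\begin{proof}[Proof of Proposition \ref{prop:tension}]
Suppose that the statement fails for some $\delta$. By \eqref{eq:resc} and linearity in $A$, there are solutions $A_n$ with drifts $v_n$ on $[-n,0]\times\R^2$ such that
\[
|A_n|\le1,\quad|v_n|\le|z|,\quad|\nabla v_n|\le1,\quad|\curl v_n|\le\frac1n,\quad|(b_n\cdot\nabla b_n)(0,0)|>\delta .
\]
As in the proof of Lemma~\ref{lem:loc}, $A_n$, $\nabla A_n$ and $\nabla^2A_n$ are bounded and equicontinuous on compact subsets of $(-\infty,0]\times\R^2$. Along a subsequence they converge locally uniformly to $\bar A$, $\nabla\bar A$ and $\nabla^2\bar A$, while $v_n$ converges to some $\bar v$ weakly-$*$ in $L^\infty_{\rm loc}$. In particular $\bar b=\nabla^\perp\bar A$ satisfies
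\begin{equation}\label{eq:contra}
|(\bar b\cdot\nabla\bar b)(0,0)|\ge\delta .
\end{equation}

For almost every $t$, the field $\bar v(t)$ is free of divergence and curl, and $|\bar v(t,z)|\le|z|$. By Liouville's theorem, $\bar v(t,z)=B(t)z$, where $B$ is bounded and measurable and $\tr B=0$. Passing to the limit in the equation, we see that $\bar A$ is locally Lipschitz and
\[
\p_t\bar A-\mu\Delta\bar A+B(t)z\cdot\nabla\bar A=0,\qquad|\bar A|\le1,\qquad t\le0 .
\]
Let $\Phi'=B\Phi$ with $\Phi(0)={\rm Id}$, so that $\det\Phi=1$. The function $g(t,\zeta)=\bar A(t,\Phi(t)\zeta)$ is a bounded solution of
\[
\p_tg=\mu\tr\bigl(H(t)\nabla^2g\bigr),\qquad H=\Phi^{-1}(\Phi^{-1})^{T}.
\]
The coefficients do not depend on $\zeta$. Testing against the backward Gaussian kernel, we obtain $g(0)=\Gamma_s*g(s)$ for each $s<0$, where $\Gamma_s$ is the centred Gaussian density with covariance $\Sigma_s=2\mu\int_s^0H(t)\,dt$.

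The matrix $H$ is positive with determinant one, so $\tr H\ge2$. Hence the largest eigenvalue of $\Sigma_s$ is at least $2\mu|s|$. If $e_s$ is a corresponding unit eigenvector, then
\[
\|e_s\cdot\nabla\bar A(0)\|_\infty\le\|e_s\cdot\nabla\Gamma_s\|_1\le(2\mu|s|)^{-\frac12}.
\]
Letting $s\to-\infty$ along a subsequence, we find a unit vector $e$ with $e\cdot\nabla\bar A(0)\equiv0$. Then $\bar b(0)$ is parallel to $e$ and constant in the direction $e$. Thus $\bar b\cdot\nabla\bar b$ vanishes at time $0$, contrary to \eqref{eq:contra}.
\end{proof}

\section{Uniform estimates of the vorticity}\label{s:bound}

From now on $(\omega,A,\theta)$ solves \eqref{eq:sys} and \eqref{eq:R} holds. By \eqref{eq:Nash} and \eqref{eq:gradp},
\begin{equation}\label{eq:Adecay}
\|(A,\theta)(t)\|_\infty\le\frac Ct,\qquad\|(A,\theta)(t)\|_2^2+\int_t^\infty\|b(s)\|_2^2\,ds\le\frac C{\langle t\rangle}.
\end{equation}

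\subsection{The energy estimates}\label{ss:energy}

For integers $m\ge0$, let
\[
Y_m=1+\|\omega\|_{H^m}^2+\|b\|_{H^{m+1}}^2+\|\theta\|_{H^m}^2 .
\]

\begin{lem}\label{lem:energy}
For all $t\ge0$,
\begin{equation}\label{eq:exp}
\int_0^tY_0(s)\,ds\le e^{C\langle t\rangle}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Ym}
Y_0'+cY_1\le CY_0^2,\qquad Y_m'+cY_{m+1}\le CY_m^3\quad(m=1,2).
\end{equation}
\end{lem}

\begin{proof}
The velocity $u$ has infinite energy when $M(\omega_0)\ne0$, so we subtract the linear evolution. Let $\bar u=\nabla^\perp\Delta^{-1}S_\nu(t)\omega_0$ and $w=u-\bar u$. Then
\[
\|\nabla\bar u\|_2+\|\bar u\|_4\lesssim\|\omega_0\|_2+\|\omega_0\|_{4/3}\le C .
\]
The function $\curl w$ belongs to $\cS$ and has mass zero. Hence $w\in L^2$, and $w(0)=0$. Multiply the equation of $\curl w$ by $-\Delta^{-1}\curl w$ and the equation of $b$ by $b$. Their sum is
\begin{align*}
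&\frac12\frac d{dt}\bigl(\|w\|_2^2+\|b\|_2^2\bigr)+\nu\|\nabla w\|_2^2+\mu\|\nabla b\|_2^2\\
&\quad=\int\bigl(b^1b^2-w^1w^2+\theta w^2\bigr)+\int(b\cdot\nabla\bar u)\cdot b-\int\bigl((\bar u+w)\cdot\nabla\bar u\bigr)\cdot w .
\end{align*}
The last two integrals are at most $C(1+\|b\|_4^2+\|w\|_4^2)$. By Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$, the quantity $E=1+\|w\|_2^2+\|b\|_2^2$ satisfies
\[
E'+c\bigl(\|\nabla w\|_2^2+\|\nabla b\|_2^2\bigr)\le CE .
\]
Since $\|\omega\|_2\le R+\|\nabla w\|_2$, Gronwall's lemma gives \eqref{eq:exp}. The inequalities \eqref{eq:Ym} are proved in Appendix~\ref{app}.
\end{proof}

Another use of Gronwall's lemma shows that
\begin{equation}\label{eq:finite}
\sup_{[0,\tau]}Y_0+\int_0^\tau Y_1\le C_\tau\qquad\text{for every }\tau<\infty .
\end{equation}
This is also the a priori bound behind global existence. In the coordinates $(x-ty,y)$ the unbounded coefficient disappears, and $\Delta$ becomes an elliptic operator whose coefficients depend only on $t$. The classical two-dimensional theory, as in \cite{ST}, then applies. The Schwartz class is propagated because $u$ and its derivatives are bounded on bounded time intervals.

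The constant in \eqref{eq:finite} is doubly exponential in $\tau$, which is too large for us. A single exponential is available on well-chosen short intervals.

\begin{lem}\label{lem:start}
There is $\lambda\ge1$, depending only on $\nu,\mu,\kappa,R$, with the following property. For every $T\ge4$, setting $\Lambda=e^{\lambda T}$, one can find $t_0\in[T,T+4]$ such that
\begin{equation}\label{eq:start}
\|\nabla v(s)\|_\infty+\|\omega(s)\|_2+\|\omega(s)\|_\infty\le\Lambda\qquad\text{for }t_0-\Lambda^{-1}\le s\le t_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $m\in\{0,1,2\}$ and suppose that $Y_m(s)\le Z$. By \eqref{eq:Ym}, $Y_m\le2Z$ on $J=[s,s+cZ^{-2}]$ for some $c\le1$, and $\int_JY_{m+1}\le CZ$. So $Y_{m+1}\le CZ^3$ at some point of $J$.

By \eqref{eq:exp}, $Y_0\le e^{CT}$ at some time in $[T,T+1]$. Apply the above observation with $m=0,1,2$ in turn. We obtain an interval in $[T,T+4]$, of length at least $e^{-CT}$, on which $Y_2\le e^{CT}$. The embedding $H^2\subset L^\infty$ gives \eqref{eq:start}.
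\end{proof}

\subsection{The estimate of the Lipschitz norm}\label{ss:lip}

Let $0<\delta<1$, let $N$ be given by Proposition~\ref{prop:tension}, and let $T\ge\max(4,3N)$. Take $\Lambda$ and $t_0$ from Lemma~\ref{lem:start}. The numbers $\delta$ and $T$ will be fixed in Subsection~\ref{ss:close}. \emph{Until then, all constants are independent of $\delta$ and $T$.}

Assume that, for some $t_*>t_0$,
\begin{equation}\label{eq:boot}
\|\omega(s)\|_\infty\le2\Lambda\qquad\text{for }t_0\le s\le t_* .
\end{equation}
We fix $t\in(t_0,t_*]$ and define
\[
W=\max\Bigl\{\Lambda t,\ \sup_{t_0-\Lambda^{-1}\le s\le t}\|\nabla v(s)\|_\infty\Bigr\},\qquad\ell=\ln W,\qquad r=W^{-3/\gamma},
\]
where $\gamma=\gamma(\nu)$ comes from Lemma~\ref{lem:loc}.

\begin{lem}\label{lem:lip}
For $t_0\le s\le t$,
\begin{gather}
\|b(s)\|_\infty\le CW^{\frac12}s^{-1},\qquad[\omega(s)]_\gamma\le CW^2,\label{eq:lipa}\\
\|\nabla v(s)\|_\infty\le C\Lambda\ell .\label{eq:lipb}
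\end{gather}
Furthermore,
\begin{equation}\label{eq:W}
W\le C\Lambda t,\qquad1\le\ell\le C(T+\ln t)\le C\sqrt{Tt}.
\end{equation}
\end{lem}

\begin{proof}
Since $2/W\le1/\Lambda$, we can apply \eqref{eq:C2} to $A$ at every time $s\in[t_0-1/W,t]$. With \eqref{eq:Adecay}, this gives
\[
\|b(s)\|_\infty\le CW^{\frac12}s^{-1},\qquad\|\nabla b(s)\|_\infty\le CWs^{-1}.
\]
So the force \eqref{eq:F} is bounded by $CW^{3/2}$ at these times. Now \eqref{eq:holder}, \eqref{eq:start} and \eqref{eq:boot} give the second bound in \eqref{eq:lipa}. The $L^2$ estimate for $\omega$ and \eqref{eq:Adecay} give
\[
\|\omega(s)\|_2^2\le\Lambda^2+C\int_{t_0}^s\|F\|_2^2\le\Lambda^2+CW^2\int_{t_0}^s\|b\|_2^2+Ct\le CW^2 .
\]

As in \cite{BKM}, we split the singular integral which expresses $\nabla u$ through $\omega$. Cutting it at the distances $r$ and $1/r$, we find
\[
\|\nabla u\|_\infty\lesssim r^\gamma[\omega]_\gamma+\ln(1/r)\|\omega\|_\infty+r\|\omega\|_2\lesssim\Lambda\ell .
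\]
This is \eqref{eq:lipb}. Together with \eqref{eq:start}, it shows that $q=W/\Lambda$ satisfies
\[
q\le t+C(\lambda T+\ln q).
\]
As $T\le t$, it follows that $q\le Ct$, and \eqref{eq:W} is proved.
\end{proof}

\subsection{The weighted estimates of the magnetic field}\label{ss:weight}

Keep $t$ fixed, and let $t'=\max(t_0,t/2)$. In this subsection and the next, $\iint$ is the integral over $[t',t]\times\R^2$.

Let $\chi\ge0$ be a smooth function of mass one supported in the unit disc. For $z_0\in\R^2$, solve the adjoint equation backward in time:
\begin{equation}\label{eq:adj}
\p_s\rho+\nu\Delta\rho+v\cdot\nabla\rho=0,\quad t'\le s\le t,\qquad\rho(t,z)=r^{-2}\chi\Bigl(\frac{z-z_0}r\Bigr).
\end{equation}
Each $\rho(s)$ is a probability density in $\cS$. Our weight is
\[
h=\rho+t^{-1},
\]
which solves the same differential equation. Adding the constant spares us any estimate on how far $\rho$ spreads.

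\begin{lem}\label{lem:weight}
One has
\begin{equation}\label{eq:fisher}
\iint\frac{|\nabla h|^2}h\le C\ell,
\end{equation}
and
\begin{equation}\label{eq:wb}
\iint h|b|^2\le C\ell\,t^{-2},\qquad\iint h|\nabla b|^2\le CW\ell\,t^{-2},\qquad\iint h\theta^2\le Ct^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(\rho)=(\rho+t^{-1})\ln(1+t\rho)-\rho$. Then $0\le\Psi(\rho)\le\rho\ln(1+t\rho)$ and $\Psi''(\rho)=1/h$. By \eqref{eq:adj},
\[
\frac d{ds}\int\Psi(\rho)=\nu\int\frac{|\nabla h|^2}h .
\]
Since $t\le W$, we have $\int\Psi(\rho(t))\le\ln(1+Ctr^{-2})\le C\ell$. This proves \eqref{eq:fisher}.

We next note that, at each time and for every $f$,
\begin{equation}\label{eq:hf}
\int h|f|^2\le\|f\|_\infty^2+t^{-1}\|f\|_2^2 .
\end{equation}
For $f=A$ and $f=\theta$, the right-hand side is at most $Ct^{-2}$ on $[t',t]$, by \eqref{eq:Adecay}. The last bound in \eqref{eq:wb} follows.

Now let $f$ be a solution of $\p_sf-\mu\Delta f+v\cdot\nabla f=g$ with values in $\cS$. The transport terms cancel in the derivative of $\int hf^2$, and we get
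\[
\frac d{ds}\int hf^2=-2\mu\int h|\nabla f|^2+2(\nu-\mu)\int f\,\nabla f\cdot\nabla h+2\int hfg .
\]
The middle term is at most $\mu\int h|\nabla f|^2+C\|f\|_\infty^2\int|\nabla h|^2/h$. Therefore, by \eqref{eq:fisher},
\begin{equation}\label{eq:wgen}
\mu\iint h|\nabla f|^2\le\int(hf^2)(t')+C\ell\sup_{[t',t]}\|f\|_\infty^2+2\iint h|f||g| .
\end{equation}
The choice $f=A$, $g=0$ gives the first bound in \eqref{eq:wb}.

For the second bound we apply \eqref{eq:wgen} to the components of $b$, with $g=b\cdot\nabla v$. By \eqref{eq:lipa} and the first bound, the last two terms are at most $CW\ell t^{-2}$. It remains to treat the initial term. On $[t'-1/W,t']$ we have $\frac d{ds}\|b\|_2^2\le2W\|b\|_2^2$. Hence, by \eqref{eq:Adecay},
\[
\|b(t')\|_2^2\le e^2W\int_{t'-1/W}^{t'}\|b(s)\|_2^2\,ds\le CWt^{-1}.
\]
Then \eqref{eq:hf} and \eqref{eq:lipa} give $\int(h|b|^2)(t')\le CWt^{-2}$, as required.
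\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss:close}

We continue with the notation of Subsections~\ref{ss:lip} and~\ref{ss:weight}. Let $s\in[t',t]$. Since $W\ge\Lambda t\ge3N\Lambda$, the interval $[s-N/W,s]$ lies in $[t_0-\Lambda^{-1},t]$. On this interval,
\[
|\nabla v|\le W,\qquad|\curl v|\le2\Lambda+1\le W/N,\qquad|A|\le Ct^{-1}.
\]
Proposition~\ref{prop:tension} gives $\|(b\cdot\nabla b)(s)\|_\infty\le C\delta W^{3/2}t^{-2}$. We use this for one factor of $|b\cdot\nabla b|^2$. For the other factor we use the Cauchy--Schwarz inequality and \eqref{eq:wb}:
\begin{equation}\label{eq:wt}
\iint h|b\cdot\nabla b|^2\le C\delta W^{\frac32}t^{-2}\iint h|b||\nabla b|\le C\delta W^2\ell\,t^{-4}.
\end{equation}

By \eqref{eq:sys} and \eqref{eq:adj}, $\frac d{ds}\int\rho\omega=-\int\nabla^\perp h\cdot F$. By \eqref{eq:lipa}, $\int(\rho\omega)(t)$ differs from $\omega(t,z_0)$ by at most $Cr^\gamma W^2=CW^{-1}$. Consequently, \eqref{eq:fisher}, \eqref{eq:wb} and \eqref{eq:wt} imply
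\begin{align*}
|\omega(t,z_0)|&\le\|\omega(t')\|_\infty+\frac CW+\Bigl(\iint\frac{|\nabla h|^2}h\Bigr)^{\frac12}\Bigl(\iint h|F|^2\Bigr)^{\frac12}\\
&\le\|\omega(t')\|_\infty+\frac CW+C\delta^{\frac12}\frac{W\ell}{t^2}+C\Bigl(\frac\ell t\Bigr)^{\frac12}.
\end{align*}
We insert \eqref{eq:W} and take the supremum over $z_0$. For every $t\in(t_0,t_*]$, this gives
\[
\|\omega(t)\|_\infty\le\bigl\|\omega\bigl(\max(t_0,t/2)\bigr)\bigr\|_\infty+C\bigl(\delta^{\frac12}\Lambda+1\bigr)\Bigl(\frac Tt\Bigr)^{\frac14}.
\]
Apply this inequality at the times $t,t/2,t/4,\dots$ which exceed $t_0$. Since $t_0\ge T$, the factors $(T/t)^{1/4}$ form a geometric series with bounded sum. Hence
\[
\|\omega(t)\|_\infty\le\Lambda+C_*\bigl(\delta^{\frac12}\Lambda+1\bigr),\qquad t_0\le t\le t_*,
\]
where $C_*$ depends only on $\nu,\mu,\kappa,R$.

We now fix $\delta$ so that $C_*\delta^{1/2}\le\frac14$. Then we fix $T\ge\max(4,3N)$ so that $C_*\le\Lambda/4$. With these choices, \eqref{eq:boot} implies the same bound with $\frac32\Lambda$ in place of $2\Lambda$. By continuity, \eqref{eq:boot} holds for all $t_*$. The numbers $T$ and $\Lambda$ depend only on $\nu,\mu,\kappa,R$. So \eqref{eq:boot}, \eqref{eq:lipb} and \eqref{eq:W} give \eqref{eq:thm1} with $T_0=T+4$.\qed

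\section{The time decay of the velocity}\label{s:vel}

\subsection{Estimates of the Lorentz force}

Theorem~\ref{thm1} makes the magnetic source integrable in time.

\begin{lem}\label{lem:lor}
One has
\begin{equation}\label{eq:gradb}
\|\nabla b(t)\|_\infty\le C(\ln t)\|A(t-1)\|_\infty,\qquad t\ge T_0+1,
\end{equation}
and
\begin{equation}\label{eq:lor}
\int_0^\infty\|b\cdot\nabla j\|_p\,dt\le C,\qquad1\le p\le2 .
\end{equation}
\end{lem}

\begin{proof}
The first bound is \eqref{eq:C2} with $W=C\ln t\ge1$. For the second, multiply the equation of $b$ by $-\Delta b$. Using $\dive v=0$ and $\|\nabla b\|_2^2\le\|b\|_2\|\Delta b\|_2$, we get
\[
\frac d{dt}\|\nabla b\|_2^2+\mu\|\Delta b\|_2^2\le C\|\nabla v\|_\infty^2\|b\|_2^2 .
\]
For $t\ge T_0$, the integral of the right-hand side over $[t,2t]$ is at most $C(\ln t)^2/t$, by \eqref{eq:thm1} and \eqref{eq:Adecay}. We sum over dyadic intervals and use \eqref{eq:finite} on $[0,T_0]$. This shows that $\Delta b$, like $b$, is bounded in $L^2(\R^+;L^2)$. Since $|\nabla j|=|\Delta b|$, the Cauchy--Schwarz and Agmon inequalities give
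\[
\|b\cdot\nabla j\|_1+\|b\cdot\nabla j\|_2\lesssim\|b\|_2\|\Delta b\|_2+\|b\|_2^{\frac12}\|\Delta b\|_2^{\frac32}\lesssim\|b\|_2^2+\|\Delta b\|_2^2 .
\]
Interpolation yields \eqref{eq:lor}.
\end{proof}

As $P_\nu$ is a contraction of $L^p$, we deduce from \eqref{eq:lor} and \eqref{eq:gradp} that
\begin{equation}\label{eq:omp}
\|\omega(t)\|_p\le C+\int_0^t\|\p_x\theta\|_p\,ds\le C_p\langle t\rangle^{\frac12},\qquad1<p\le2 .
\end{equation}

\subsection{The improvement of the exponent}

\begin{prop}\label{prop:u}
For $t\ge T_0$, one has $\|u(t)\|_\infty\le Ct^{-3/5}$.
\end{prop}

\begin{proof}
Consider the statement
\begin{equation}\label{eq:Hb}
\|u(t)\|_\infty\le Ct^\beta\qquad\text{for all }t\ge T_0 .
\end{equation}
It holds for $\beta=\frac12$, by \eqref{eq:thm1}, \eqref{eq:omp} and $\|u\|_\infty\lesssim\|\omega\|_{4/3}+\|\omega\|_\infty$. We show that if it holds for some $\beta\in[-\frac12,\frac12]$, then it holds for $\beta-\frac1{10}$. Eleven such steps prove the proposition. In each step it is enough to consider $t\ge8T_0$. Put
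\[
\alpha=\frac54-\frac32\beta\in\Bigl[\frac12,2\Bigr],\qquad\sigma=\frac12+\min(\beta,0)\ge0 .
\]
Then
\begin{equation}\label{eq:gain}
\sigma-\frac\alpha2=-\frac18+\frac34\beta+\min(\beta,0)\le\beta-\frac18 .
\end{equation}

\smallskip\noindent\textbf{Step 1: the solution operator.}
Lemma~\ref{lem:enh} with $K=Ct^\beta$ gives $\|P_d(t,t/2)\|_{1\to2}\lesssim t^{-\alpha/2}$. By interpolation with the $L^2$ contraction,
\begin{equation}\label{eq:Pp2}
\|P_d(t,t/2)\|_{p\to2}\lesssim t^{-\frac\alpha2(\frac2p-1)}\quad(1\le p\le2).
\end{equation}
In particular $\|\theta(t)\|_2\lesssim t^{-\alpha/2}$. After enlarging the constant, the last bound holds for all $t\ge1$.

\smallskip\noindent\textbf{Step 2: the buoyancy.}
We claim that
\begin{equation}\label{eq:dxth}
\int_{t/2}^t\|\p_x\theta(s)\|_p\,ds\le C_p\,t^\sigma\|\theta(t/4)\|_p,\qquad1<p\le2 .
\end{equation}
For $\beta\ge0$ this follows from \eqref{eq:gradp} and the Cauchy--Schwarz inequality. For $\beta<0$ we write
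\[
\p_x\theta(s)=\p_xS_\kappa(s-t/4)\theta(t/4)-\int_{t/4}^s\p_xS_\kappa(s-s')(u\cdot\nabla\theta)(s')\,ds' .
\]
By \eqref{eq:Sest}, $\|\p_xS_\kappa(\tau)\|_{p\to p}\lesssim\tau^{-1/2}\langle\tau\rangle^{-1}$, which is integrable on $\R^+$. So the left-hand side of \eqref{eq:dxth} is at most
\[
Ct^{-\frac12}\|\theta(t/4)\|_p+Ct^\beta\int_{t/4}^t\|\nabla\theta\|_p\,ds\le C_p\,t^{\frac12+\beta}\|\theta(t/4)\|_p .
\]
This proves the claim. Summing \eqref{eq:dxth} over dyadic intervals and using \eqref{eq:omp}, we get
\begin{equation}\label{eq:omp2}
\|\omega(t/2)\|_p\le C_p\,t^\sigma\ln t,\qquad1<p\le2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: the vorticity and the velocity.}
On $[t/2,t]$, split $\omega$ by linearity into the contributions of $\omega(t/2)$, of $\p_x\theta$ and of $\curl(b\cdot\nabla b)$. The $L^2$ energy estimate applies to the last one, and we obtain
\[
\|\omega(t)\|_2\le\|P_\nu(t,t/2)\omega(t/2)\|_2+\int_{t/2}^t\|\p_x\theta\|_2\,ds+C\Bigl(\int_{t/2}^t\|b\cdot\nabla b\|_2^2\,ds\Bigr)^{\frac12}.
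\]
The last term is at most $Ct^{-3/2}\ln t$, by \eqref{eq:gradb} and \eqref{eq:Adecay}. By \eqref{eq:Pp2}--\eqref{eq:omp2}, the first two terms are at most
\[
C_p\,t^{\sigma-\frac\alpha2(\frac2p-1)}\ln t+Ct^{\sigma-\frac\alpha2}.
\]
We fix $p$ close enough to $1$. Then \eqref{eq:gain} gives $\|\omega(t)\|_2\lesssim t^{\beta-1/9}$.

Finally, cut the Biot--Savart integral at the distances $t^{-1}$ and $t^3$. By \eqref{eq:thm1} and \eqref{eq:omp},
\[
\|u(t)\|_\infty\lesssim t^{-1}\|\omega\|_\infty+(\ln t)^{\frac12}\|\omega\|_2+t^{-\frac32}\|\omega\|_{4/3}\lesssim t^{\beta-\frac1{10}}.
\]
So \eqref{eq:Hb} holds with $\beta-\frac1{10}$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm2}]
Below, $t\ge T_1$, where $T_1$ depends only on $\nu,\mu,\kappa,R$ and is enlarged finitely many times. The exponent $p$ ranges over $[1,\infty]$. We set
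\[
U(t)=\sup_{t/2\le s\le t}\|u(s)\|_\infty,\qquad\cN=|u|\bigl(|\omega|+|A|+|\theta|\bigr)+|b\cdot\nabla b| .
\]
By Proposition~\ref{prop:u}, $t^{1/2}U(t)\lesssim t^{-1/10}$. By \eqref{eq:finite}, \eqref{eq:omp} and $\|u\|_4\lesssim\|\omega\|_{4/3}$,
\begin{equation}\label{eq:Nfin}
\sup_{0\le s\le\tau}\|\cN(s)\|_1\le C_\tau\qquad\text{for every }\tau<\infty .
\end{equation}

\smallskip\noindent\textbf{Step 1: the potential and the temperature.}
Lemma~\ref{lem:enh} and interpolation give
\begin{equation}\label{eq:P1p}
\|P_d(t,t/2)\|_{1\to p}\lesssim t^{-2+\frac2p}.
\end{equation}
We also have
\begin{equation}\label{eq:Pgrad}
\|\nabla P_d(t,s)\|_{p\to p}+\|P_d(t,s)\nabla\|_{p\to p}\lesssim(t-s)^{-\frac12},\qquad t/2\le s<t .
\end{equation}
To see this, let $g\in\cS$, $f(s')=P_d(s',s)g$ and $X=\sup_{s<s'\le t}(s'-s)^{1/2}\|\nabla f(s')\|_p$. Duhamel's formula for $S_d$ and \eqref{eq:Sest} give
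\[
X\le C\|g\|_p+Ct^{\frac12}U(t)X .
\]
The last term is absorbed when $T_1$ is large. For the second operator we argue in the same way with $f(s')=P_d(s',s)\p_ig$ and $X=\sup(s'-s)^{1/2}\|f(s')\|_p$, writing $u\cdot\nabla f=\dive(uf)$.

From \eqref{eq:P1p}, \eqref{eq:Pgrad} and \eqref{eq:gradb} we conclude that
\begin{equation}\label{eq:Ath}
\|(A,\theta)(t)\|_p+t^{\frac12}\|(\nabla A,\nabla\theta)(t)\|_p\lesssim t^{-2+\frac2p},\qquad\|(b\cdot\nabla b)(t)\|_p\lesssim t^{-4+\frac2p}.
\end{equation}
Duhamel's formula for $\p_x\theta$ on $[t/2,t]$, together with \eqref{eq:Sest} and \eqref{eq:Ath}, then gives
\begin{equation}\label{eq:dxth2}
\|\p_x\theta(t)\|_p\lesssim t^{-2+\frac2p}\bigl(t^{-\frac32}+t^{-\frac12}U(t)\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2: the vorticity.}
We have
\begin{equation}\label{eq:Duh}
\omega(t)=S_\nu(t)\omega_0+\int_0^tS_\nu(t-s)\bigl(-\dive(u\omega)+\curl(b\cdot\nabla b)+\p_x\theta\bigr)(s)\,ds .
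\end{equation}
By \eqref{eq:Sest} and \eqref{eq:Nfin}, this gives $\|\omega(T_1)\|_1\le C$. By \eqref{eq:dxth2}, $\|\p_x\theta(t)\|_1\lesssim t^{-11/10}$. Combining this with \eqref{eq:lor} and the $L^1$ contraction property of $P_\nu$, we obtain $\|\omega(t)\|_1\le C$ for all $t\ge T_1$. Next, \eqref{eq:P1p}--\eqref{eq:dxth2} imply
\[
\|\omega(t)\|_\infty\lesssim t^{-2}\|\omega(t/2)\|_1+\int_{t/2}^t\Bigl(\|\p_x\theta\|_\infty+(t-s)^{-\frac12}\|b\cdot\nabla b\|_\infty\Bigr)ds\lesssim t^{-2}.
\]
The first estimate in \eqref{eq:thm2a} is now proved. The inequality
\begin{equation}\label{eq:BS}
\|\nabla^\perp\Delta^{-1}f\|_\infty\lesssim\|f\|_1^{\frac12}\|f\|_\infty^{\frac12}
\end{equation}
gives $U(t)\lesssim t^{-1}$. Therefore
\begin{equation}\label{eq:Nlate}
\|\cN(t)\|_p\lesssim t^{-3+\frac2p},\qquad\|\p_x\theta(t)\|_p\lesssim t^{-\frac72+\frac2p}.
\end{equation}

\smallskip\noindent\textbf{Step 3: comparison with the linear evolution.}
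Let $D_p(t)$ be the left-hand side of \eqref{eq:thm2b}. We split the integral in \eqref{eq:Duh}, and the corresponding integrals for $A$ and $\theta$, at $t/2$. On $[0,t/2]$ we use \eqref{eq:Sest} with $q=1$ and put all derivatives on the semi-group. On $[t/2,t]$ we use it with $q=p$. This gives
\begin{align*}
D_p(t)\lesssim{}&t^{-\frac52+\frac2p}\int_0^{t/2}\|\cN\|_1\,ds+t^{-\frac72+\frac2p}\int_0^{t/2}\|\theta\|_1\,ds\\
&+\int_{t/2}^t\Bigl((t-s)^{-\frac12}\|\cN\|_p+\|\p_x\theta\|_p\Bigr)ds .
\end{align*}
By \eqref{eq:Nlate},
\begin{equation}\label{eq:D}
D_p(t)\lesssim t^{-\frac52+\frac2p}\Bigl(1+\int_0^{t/2}\|\cN\|_1\,ds\Bigr).
\end{equation}
By \eqref{eq:Nfin} and \eqref{eq:Nlate}, the bracket is at most $C\ln t$. From \eqref{eq:Su} and \eqref{eq:BS} we have
\begin{equation}\label{eq:ufinal}
\|u(t)\|_\infty\lesssim t^{-\frac32}+D_1(t)^{\frac12}D_\infty(t)^{\frac12},
\end{equation}
so $\|u(t)\|_\infty\lesssim t^{-3/2}\ln t$. It follows that $\|\cN\|_1$ is integrable on $\R^+$, and the bracket in \eqref{eq:D} is in fact bounded. This proves \eqref{eq:thm2b}. Returning to \eqref{eq:ufinal}, we obtain the second estimate in \eqref{eq:thm2a}.

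\smallskip\noindent\textbf{Step 4: the profile.}
The gradient in $(x',y')$ of the kernel in \eqref{eq:S} has norm $O(t^{-5/2+2/p})$ in $L^p_{x,y}$. By the mean value theorem,
\[
\|S_d(t)f_0-M(f_0)G_d(t)\|_p\lesssim t^{-\frac52+\frac2p}\int|z||f_0(z)|\,dz .
\]
Replacing $1+t^2/12$ by $t^2/12$ in \eqref{eq:G} changes $G_d(t)$ by $O(t^{-4+2/p})$ in $L^p$. The resulting function is $\frac1{d\,t^2}G\bigl(x/\sqrt{d\,t^3},y/\sqrt{d\,t}\bigr)$. Thus \eqref{eq:thm2c} follows from \eqref{eq:thm2b}.
\end{proof}

\appendix
\section{The proof of the energy inequalities}\label{app}

We verify \eqref{eq:Ym}. Applying $\Delta$ to the equation of $A$ gives
\[
\p_tj-\mu\Delta j+v\cdot\nabla j=b\cdot\nabla\omega-2\sum_{i,l}\p_iv^l\,\p_i\p_lA .
\]
Add the $L^2$ estimates for $\omega$, $j$, $b$ and $\theta$, and recall that $\|j\|_2=\|\nabla b\|_2$. The terms $\int(b\cdot\nabla j)\omega$ and $\int(b\cdot\nabla\omega)j$ cancel. By Ladyzhenskaya's inequality, the remaining terms are bounded by
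\[
CY_0+\|\theta\|_2\|\nabla\omega\|_2+C\|\omega\|_2\bigl(\|\nabla b\|_4^2+\|b\|_4^2\bigr)\le CY_0Y_1^{\frac12}.
\]
Young's inequality gives $Y_0'+cY_1\le CY_0^2$.

Now let $m=1$ or $2$. We differentiate the equations of $\omega$ and $\theta$ at most $m$ times and the equation of $b$ at most $m+1$ times, and perform the $L^2$ estimates. The Couette part of $v$ and the buoyancy contribute at most $CY_m^{1/2}Y_{m+1}^{1/2}$.

For the nonlinear terms, put $V=(\nabla u,b,\nabla b,\theta)$, so that $\|V\|_{H^m}^2\lesssim Y_m$. The top-order transport terms vanish because $\dive u=0$. We integrate by parts once in the terms coming from $\curl(b\cdot\nabla b)$, and in the top-order terms coming from $b\cdot\nabla u$. Every nonlinear term is then bounded by
\[
C\|\nabla^{m_1}V\|_4\,\|\nabla^{m_2}V\|_4\,Y_{m+1}^{\frac12},\qquad m_1\le m_2,\quad m_1+m_2\le m .
\]
Here $m_1\le m-1$, so Ladyzhenskaya's inequality bounds this by $CY_m^{3/4}Y_{m+1}^{3/4}$. Young's inequality gives $Y_m'+cY_{m+1}\le CY_m^3$.

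\end{document}
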